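# Weak homomorphisms and the converse theorem for reductive groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $F$ be a global field and $G$ a split connected reductive group over $F$, with complex dual group $\widehat G$. An irreducible admissible representation of $G(\mathbb A)$ has a Satake class $c_v$ in $\widehat G$ at almost every place $v$. From these classes one forms an Euler product for each representation $r$ of $\widehat G$, which can be twisted by cusp forms on general linear groups. For $G=GL_n$, the converse theorem deduces automorphy from the analytic properties of these Euler products.

This article is about the same problem for other groups. We give ourselves more than analytic continuation and functional equations, namely that the transfer to $GL_N$ by *every* representation $r$ is automorphic. We show that automorphy on $G$ does not follow. It fails for $SL_n$, for every $n\ge 4$ and over every global field, even if the adjoint $L$-function has no pole at $s=1$. Over function fields it fails for all split almost simple groups other than $PGL_n$, $SO_5$ and one family of type $A$, which we leave undecided.

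There are two ingredients:

* class functions from a finite group to $\widehat G$ that become homomorphisms in every linear representation of $\widehat G$, but do not come from a homomorphism to $\widehat G$;
* the existence of $\widehat G$-valued parameters for automorphic representations. Over function fields this is a theorem of V. Lafforgue [VL]. Over number fields, cyclic base change [AC] supplies what is needed.

### 0.1. Statement of the main theorems

A *Satake family* for $G$ is a family $c=(c_v)_{v\notin S}$ of semisimple conjugacy classes of $\widehat G$, where $S$ is a finite set of places. It is *automorphic* if some automorphic representation of $G(\mathbb A)$, cuspidal or not, has Satake class $c_v$ at almost all $v$. For $r:\widehat G\to GL_N(\mathbb C)$ we write $r(c)$ for the family $(r(c_v))$ for $GL_N$.

**Theorem 0.1.** *Let $F$ be any global field and $n\geq 4$. There is a Satake family $c$ for $SL_n$ with the following properties.*

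1. *For every representation $r$ of $PGL_n(\mathbb C)$, the family $r(c)$ is automorphic, and it is the family of Frobenius classes of an Artin representation.*
2. *$L^S(s,c,\mathrm{Ad})$ is holomorphic and non-zero at $s=1$. It is entire if $F$ is a number field.*
3. *$c$ is not automorphic.*

**Theorem 0.2.** *Let $F$ be a global function field and $G$ a split almost simple group. Suppose that $\widehat G$ is not $SL_n$, not $Sp_4$, and not $SL_n/\mu_3$ with $9\nmid n$. Then there is a Satake family $c$ for $G$ which is not automorphic, although $r(c)$ is automorphic for every representation $r$ of $\widehat G$.*

Both theorems rest on the following notion.

**Definition 0.3.** Let $\Gamma$ be a finite group and $H$ a connected complex reductive group. A *weak homomorphism* $c:\Gamma\dashrightarrow H$ is a conjugation invariant map from $\Gamma$ to the set of semisimple classes of $H$ such that

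* (W1) $c(\gamma^k)=c(\gamma)^k$ for all $\gamma\in\Gamma$ and $k\in\mathbb Z$;
* (W2) for every representation $r$ of $H$, the function $\gamma\mapsto \operatorname{tr} r(c(\gamma))$ is the character of a representation of $\Gamma$, denoted $r\circ c$.

It is *realizable* if there is a homomorphism $\sigma:\Gamma\to H$ with $\sigma(\gamma)\in c(\gamma)$ for all $\gamma$. For $H$ semisimple, it is *elliptic* if $\mathrm{Ad}\circ c$ has no non-zero invariant vector.

**Theorem 0.4.** *Let $H$ be an almost simple complex group which is not $SL_n/\mu_3$ with $9\nmid n$. All weak homomorphisms from finite groups to $H$ are realizable if and only if $H$ is $SL_n$ or $Sp_4$. In the other cases there is a non-realizable one with $\Gamma$ solvable.*

### 0.2. Idea of the proof in the simplest case

Take $F=\mathbb Q$ and $G=SL_4$. For a prime $v\ne 2,5$, let $c_v$ be the class in $PGL_4(\mathbb C)$ of
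$$\operatorname{diag}(1,1,1,1),\qquad \operatorname{diag}(1,1,-1,-1)\qquad\text{or}\qquad \operatorname{diag}(1,i,-1,-i),$$
according as $v$ has order $1$, $2$ or $4$ in $\Gamma=(\mathbb Z/40)^\times\simeq \mathbb Z/4\times(\mathbb Z/2)^2$.

For the groups $(\mathbb Z/2)^4$ and $(\mathbb Z/4)^2$, the same rule describes a true homomorphism, given by a Heisenberg representation. The group $\Gamma$ lies between these two, and (W2) for $\Gamma$ follows from them by convexity and integrality (Proposition 2.1). So every $L^S(s,c,r)$ is a product of Dirichlet $L$-functions modulo $40$. In particular
$$L^S(s,c,\mathrm{Ad})=\zeta^S_{\mathbb Q(\mu_{40})}(s)/\zeta^S(s).$$

If $c$ were automorphic, it would come from a cuspidal representation of $GL_4$ with sixteen self-twists. This would give a non-degenerate alternating pairing on $\Gamma$ (Lemma 5.1), and $\Gamma$ has none.

### 0.3. Additional remarks

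The failure is not caused by the ramified places. Our families are attached to an arbitrary Galois extension $K/F$ with a prescribed group. For suitable $F$ one can take $K/F$ unramified everywhere. The family then defines an everywhere unramified representation of $G(\mathbb A)$, and no Euler factor has to be omitted.

Nor is it detected by the orders of the poles at $s=1$. When $n$ is divisible by $9$ or by a prime $\ge 5$, the family in Theorem 0.1 can be chosen so that, for every $r$, this order is the dimension of the invariants in $r$ of one fixed irreducible finite subgroup of $PGL_n(\mathbb C)$ (Remark 2.3).

Several cases are not settled here.

* We know nothing when $\widehat G=SL_n/\mu_3$ with $9\nmid n$, and in particular for $G=SL_3$.
* Over number fields we treat only $SL_n$. The case $n=2$, without property (2), is Remark 5.3.
* Theorem 0.2 does not assert ellipticity.
* Our classes have finite order, so $L^S(s,c,r)$ has a pole for some non-trivial irreducible $r$. We say nothing about families for which this never happens.

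### 0.4. Relation to earlier work

The converse theorem for $GL_n$ goes back to Hecke, Weil and Jacquet–Langlands; see Cogdell and Piatetski-Shapiro [CPS]. For classical groups, the descent of Ginzburg, Rallis and Soudry [GRS] gives automorphy when the standard transfer is automorphic and satisfies conditions on poles. Theorem 0.1 shows that for $SL_n$ automorphy of all transfers together with the natural condition on the adjoint pole is not enough.

The *uniqueness* of a homomorphism with given conjugacy classes was studied by Larsen [Lar]. Blasius [Bl] and Lapid [Lap] related its failure to multiplicities for $SL_n$, and the use of Heisenberg groups in that context is due to Blasius. Our subject is *existence*.

The closest work is that of Kazhdan, Larsen and Varshavsky [KLV]. They prove that a homomorphism between the representation semirings of connected reductive groups comes from a group homomorphism if it preserves irreducibility, and they show by examples that this hypothesis cannot be dropped. We claim no novelty for Lemma 3.1, which is an example of that kind. The identity behind it is also the rank one case of a correspondence of Rittenberg and Scheunert [RS]. To our knowledge, the elliptic examples of Section 2, the classification, and the automorphic consequences are new.

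### 0.5. Plan of the article

Section 1 recalls facts on projective representations. Section 2 constructs elliptic weak homomorphisms to $PGL_n$, and Section 3 proves Theorem 0.4. These three sections involve no arithmetic. Section 4 constructs the Satake families and treats function fields. Section 5 treats number fields.

### 0.6. Notation and conventions

1) In Sections 1 to 3 all algebraic groups are over $\mathbb C$.

2) By (W1), the eigenvalues of $(r\circ c)(\gamma)$ are those of $r(c(\gamma))$. It is enough to check (W2) for irreducible $r$. Weak homomorphisms are stable under composition with a morphism $H\to H'$, and under products $\Gamma_1\times\Gamma_2\dashrightarrow H_1\times H_2$.

3) For $d\mid n$, we denote by $\kappa_d$ the class in $PGL_n$ of a diagonal matrix in which each $d$-th root of unity occurs $n/d$ times. We have $\kappa_d^k=\kappa_{d/\gcd(d,k)}$.

4) The order of an element $\gamma$ is written $o(\gamma)$.

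## 1. Traceless projective representations

Everything in this section is standard.

Call a homomorphism $\sigma:B\to PGL_n$ from a finite group *traceless* if the lifts of $\sigma(b)$ have trace zero for all $b\neq1$. Restricting to cyclic subgroups, one sees that this is equivalent to $\sigma(b)\in\kappa_{o(b)}$ for all $b$. The clock and shift matrices give a traceless homomorphism $(\mathbb Z/d)^2\to PGL_d$. External tensor products of traceless homomorphisms are traceless.

If $A$ is abelian and $\sigma:A\to PGL_n$ is a homomorphism, the commutators of lifts define an alternating pairing $A\times A\to\mathbb C^\times$. If $\sigma$ extends to a group $\Gamma$ in which $A$ is normal, the pairing is $\Gamma$-invariant.

**Lemma 1.1.** *Let $A$ be abelian and $\sigma:A\to PGL_n$ traceless.*

a) *If the pairing is trivial, then $|A|$ divides $n$.*

b) *If $|A|=n^2$, the pairing is non-degenerate.*

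**Proof.** In a), $\sigma$ lifts to a linear representation. Its character vanishes away from $1$, so it is a multiple of the regular representation. In b), the mean of $|\operatorname{tr}|^2$ over unitary lifts is $1$, so $\sigma$ is irreducible. An element of the radical therefore acts by a scalar. Its trace is non-zero, so it is trivial. $\square$

We also recall that a finite abelian group with a non-degenerate alternating pairing is of the form $B\times B$.

Let $V$ be an irreducible representation of $PGL_n$ with highest weight $(\lambda_1,\dots,\lambda_n)$. Put $l_i=\lambda_i+n-i$ and, for $d\mid n$,
$$b_d=\operatorname{tr}(\kappa_d,V),\qquad P_d=\prod_{i<j,\ \ l_i\equiv l_j \bmod d}(l_i-l_j).$$
Let $N_d$ be the value of $P_d$ for $\lambda=0$. The next lemma follows from Weyl's character formula.

**Lemma 1.2** (Littlewood [Li, §7.3]; see also [Pr]). *If every residue class modulo $d$ contains $n/d$ of the $l_i$, then $b_d=\pm P_d/N_d$. Otherwise $b_d=0$. In particular $b_n\in\{0,\pm1\}$.*

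## 2. Elliptic weak homomorphisms to $PGL_n$

We treat in turn $n=4$, odd prime powers, and $n=6$. The general case follows by tensor products. The numbers $b_d$ always refer to an arbitrary irreducible representation $V$ of $PGL_n$.

### 2.1. The case $n=4$

**Proposition 2.1.** *For $\Gamma_4=\mathbb Z/4\times(\mathbb Z/2)^2$, the map $\gamma\mapsto\kappa_{o(\gamma)}$ is a weak homomorphism to $PGL_4$.*

**Proof.** Property (W1) is clear. Let $B$ be abelian of order $16$ and exponent dividing $4$, and let $e$ be the index of its $2$-torsion subgroup $B[2]$. Put
$$x=(b_1-b_2)/16,\qquad y=b_2-b_4,\qquad z=b_4 .$$
The function $\gamma\mapsto b_{o(\gamma)}$ on $B$ equals $16x\,\mathbf 1_{\{1\}}+y\,\mathbf 1_{B[2]}+z$. The multiplicity in it of a character $\psi$ is therefore

* $x$, if $\psi$ is non-trivial on $B[2]$;
* $x+y/e$, if $\psi\ne1$ is trivial on $B[2]$;
* $x+y/e+z$, if $\psi=1$.

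The groups $(\mathbb Z/4)^2$, with $e=4$, and $(\mathbb Z/2)^4$, with $e=1$, have traceless homomorphisms to $PGL_4$. Hence
$$x,\qquad x+y/4,\qquad x+y/4+z,\qquad x+y+z$$
are non-negative integers. In particular $x$, $y/4$ and $z$ are integers.

For $\Gamma_4$ we have $e=2$, so all multiplicities are integers. Since $z\le1$ by Lemma 1.2,
$$x+\tfrac y2+z=\tfrac23\left(x+\tfrac y4+z\right)+\tfrac13(x+y+z)\ge0,$$
$$x+\tfrac y2=\tfrac23\left(x+\tfrac y4\right)+\tfrac13(x+y+z)-\tfrac z3\ge-\tfrac13 .$$
So all multiplicities are non-negative. $\square$

### 2.2. Odd prime powers

Let $q=p^k\geq5$ be a power of an odd prime, and $A_q=\mathbb F_q^2$. Consider two semidirect products $A_q\rtimes\mathbb F_q^\times$, with the same underlying set:

* $\Gamma_q$, where $t$ acts by $(a,b)\mapsto(ta,tb)$;
* $\Gamma_q'$, where $t$ acts by $(a,b)\mapsto(ta,t^{-1}b)$.

In both, an element $t\ne1$ fixes no non-zero element of $A_q$ and no non-trivial character of $A_q$. Consequently $(u,t)$ is conjugate to $(0,t)$ for $t\neq 1$.

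Fix a non-trivial additive character $\psi$ of $\mathbb F_q$. On the space with basis $(e_x)_{x\in\mathbb F_q}$ define
$$X_ae_x=e_{x+a},\qquad Z_be_x=\psi(bx)e_x,\qquad M_te_x=\varepsilon(t)\,e_{tx},$$
where $\varepsilon(t)$ is the sign of the permutation $x\mapsto tx$. These operators have determinant $1$, and
$$M_tX_aZ_bM_t^{-1}=X_{ta}Z_{b/t}.$$
They define a homomorphism $\sigma':\Gamma_q'\to SL_q/\mu_p$. For $(a,b)\ne0$, the operator $X_aZ_b$ has order $p$ and its non-trivial powers have trace zero. So all these operators are conjugate in $SL_q$.

**Proposition 2.2.**

a) *The map $c$ sending $(u,t)\in\Gamma_q$ to the class of $\sigma'(u,t)$ is a weak homomorphism $\Gamma_q\dashrightarrow SL_q/\mu_p$.*

b) *Every $\Gamma_q$-invariant pairing $A_q\times A_q\to\mathbb C^\times$ is trivial.*

**Proof.** a) By the preceding observations, $c$ is a class function on $\Gamma_q$. Every cyclic subgroup of $\Gamma_q$ is conjugate into $A_q$ or into $\mathbb F_q^\times$. On these two subgroups $c$ comes from a homomorphism, which gives (W1).

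Let $V$ be a representation of $SL_q/\mu_p$. As a representation of $\Gamma'_q$, write $V=V^{A_q}\oplus V'$. The character of $V^{A_q}$ depends only on $t$, so it is also a character of $\Gamma_q$.

The character of $V$ is constant on $A_q\smallsetminus\{0\}$. Hence all non-trivial characters of $A_q$ occur in $V'$ with the same multiplicity $m$. An element outside $A_q$ permutes their eigenspaces without fixing any. So the character of $V'$ is $m\theta$, where $\theta$ is the sum of the non-trivial characters of $A_q$, extended by zero.

On $\Gamma_q$, the function $\theta$ is the sum of the induced characters $\operatorname{Ind}_{A_q}^{\Gamma_q}\eta$, where $\eta$ runs through representatives of the orbits of non-trivial characters. This gives (W2).

b) Such a pairing is an $\mathbb F_p$-bilinear form. A generator $t$ of $\mathbb F_q^\times$ acts on $A_q\otimes_{\mathbb F_p}\overline{\mathbb F}_p$ with eigenvalues $t^{p^j}$. If there is a non-zero invariant form, two of these eigenvalues have product $1$. Then $q-1$ divides $p^j+1$ for some $0\le j<k$. This is impossible, since $p^j+1\le q/3+1<q-1$. $\square$

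**Remark 2.3.** The classes $c(\gamma)$ for $\gamma\in\Gamma_q$ have the same distribution as the classes of the elements of $\sigma'(\Gamma'_q)$. So $r\circ c$ and $r\circ\sigma'$ have invariants of the same dimension for all $r$. This persists after taking the tensor product with a true homomorphism, as in Section 2.4.

### 2.3. The case $n=6$

**Proposition 2.4.** *For $\Gamma_6=S_3\times S_3$, the map $\gamma\mapsto\kappa_{o(\gamma)}$ is a weak homomorphism to $PGL_6$.*

**Proof.** Again (W1) is clear. Every nilpotent subgroup of $\Gamma_6$ is contained in a copy of $(\mathbb Z/3)^2$, $(\mathbb Z/2)^2$ or $\mathbb Z/6$. It therefore embeds in $(\mathbb Z/6)^2$, which has a traceless homomorphism to $PGL_6$. By Brauer's characterization of characters, $\gamma\mapsto b_{o(\gamma)}$ is a virtual character of $\Gamma_6$. It suffices to show that its multiplicities are $>-1$.

Put $u=b_1+8b_3$ and $u'=b_1-b_3$. Denote by $1,\epsilon,\tau$ the irreducible characters of $S_3$. Up to exchanging the two factors, the multiplicities are as follows.

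| character | multiplicity |
|---|---|
| $1\boxtimes1$ | $(u+15b_2+12b_6)/36$ |
| $\epsilon\boxtimes1$ | $(u-9b_2)/36$ |
| $\epsilon\boxtimes\epsilon$ | $(u+3b_2-12b_6)/36$ |
| $\tau\boxtimes1$ and $\tau\boxtimes\epsilon$ | $(u'\pm3(b_2-b_6))/18$ |
| $\tau\boxtimes\tau$ | $u'/9$ |

*Linear characters.* Let $D=(\mathbb Z/3)^2\rtimes(\mathbb Z/2)^2$, where $(\mathbb Z/2)^2$ acts through a surjection onto $\{\pm1\}$. Map $D$ to $PGL_3$ by the clock and shift matrices and $e_x\mapsto e_{-x}$. Map it to $PGL_2$ by the traceless homomorphism of the quotient $(\mathbb Z/2)^2$. The tensor product $D\to PGL_6$ is traceless.

The group $D$ has $19$, $8$ and $8$ elements of orders $2$, $3$ and $6$. Taking invariants in $V$ under $D$ and under $(\mathbb Z/6)^2$ gives
$$u+19b_2+8b_6\ge0,\qquad u+3b_2+24b_6\ge0 .$$
The combination of these with weights $3/4$ and $1/4$ settles the first row.

The two linear characters of the subgroup $(\mathbb Z/3)^2\rtimes\{\pm1\}$ of $D$ give $u\pm9b_2\ge0$. This settles the second row. It also gives $u+3b_2\ge0$, so the third row is at least $-1/3$ because $|b_6|\le1$.

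*The other characters.* We claim that
$$b_1\ge\tfrac35\,b_2^2,\qquad b_1\ge\tfrac14\,|b_3|^3. \tag{2.1}$$
We use Lemma 1.2, with $N_1=34560$, $N_2=256$ and $N_3=27$, and Cauchy's identity
$$\Big|\det\Big(\frac1{x_i-y_j}\Big)\Big|=\frac{\prod_{i<j}|x_i-x_j|\,|y_i-y_j|}{\prod_{i,j}|x_i-y_j|}.$$

Suppose $b_2\ne0$. Take for the $x_i$ the three even $l_i$, and for the $y_j$ the three odd ones. Each row of the Cauchy matrix has squared norm at most $1+1+\frac19$. By Hadamard's inequality the determinant is at most $(19/9)^{3/2}<3.1$ in absolute value. Hence $P_1\ge P_2^2/3.1$, and
$$b_1\ge\frac{256^2}{3.1\cdot34560}\,b_2^2\ge\tfrac35\,b_2^2 .$$

Suppose $b_3\ne0$. Apply the identity to each of the three pairs of residue classes modulo $3$. Each row now has squared norm at most $1+\frac14$, so each determinant is at most $5/4$ in absolute value. Hence $P_1\ge(4/5)^3P_3^3$, and
$$b_1\ge\frac{(4/5)^3\cdot 27^3}{34560}\,|b_3|^3\ge\tfrac14\,|b_3|^3 .$$
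This proves (2.1).

Averaging the two inequalities of (2.1), we get
$$u'-3|b_2-b_6|\ \ge\ \left(\tfrac3{10}b_2^2-3|b_2|\right)+\left(\tfrac18|b_3|^3-|b_3|\right)-3\ \ge\ -7.5-1.1-3>-18 .$$
This settles the fourth row. The last row is non-negative since $|b_3|\le b_1$. $\square$

### 2.4. The general case

**Proposition 2.5.** *For every $n\ge4$ there are a metabelian group $\Gamma$ and a weak homomorphism $c:\Gamma\dashrightarrow PGL_n$ which is elliptic and not realizable. For $n=6$ it is the one of Proposition 2.4. For $n\ne6$, the group $\Gamma$ has an abelian normal subgroup $A$ such that*

1. *$|A|=n^2$ and $\Gamma/A$ is cyclic;*
2. *$c(a)=\kappa_{o(a)}$ for $a\in A$, so that $\mathbf 1\oplus\mathrm{Ad}\circ c$ restricts to the regular representation of $A$;*
3. *$A$ has no $\Gamma$-invariant non-degenerate alternating pairing.*

**Proof.** Let $n=6$. Then $\mathbf 1\oplus\mathrm{Ad}\circ c$ is the regular representation of $\Gamma_6$, so $c$ is elliptic. By Lemma 1.1 a), a realization would give a non-trivial invariant alternating pairing on $(\mathbb Z/3)^2$, since $9\nmid6$. But the automorphism $(a,b)\mapsto(a,-b)$ inverts such a pairing.

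Let $n\neq6$. Then $n=qn'$, where $q$ is $4$, $9$ or a prime $\ge5$. Put $A_4=\Gamma_4$ and
$$\Gamma=\Gamma_q\times(\mathbb Z/n')^2,\qquad A=A_q\times(\mathbb Z/n')^2 .$$
Let $c$ be the tensor product of the weak homomorphism $\Gamma_q\dashrightarrow PGL_q$ with the traceless homomorphism $(\mathbb Z/n')^2\to PGL_{n'}$. Properties (1) and (2) are clear, and (2) implies ellipticity.

We check (3). If $q=4$, then $\mathbb Z/4$ occurs an odd number of times in the primary decomposition of $A$, so $A$ is not of the form $B\times B$. If $q$ is odd, take $t\ne1$ in $\mathbb F_q^\times$. Then $A_q=(t-1)A$, so for any invariant pairing $A_q$ is orthogonal to the $t$-fixed subgroup $(\mathbb Z/n')^2$. It is orthogonal to itself by Proposition 2.2 b). So it lies in the radical.

By (1), (2), (3) and Lemma 1.1 b), $c$ is not realizable. $\square$

## 3. The other simple groups

In this section we prove Theorem 0.4. Apart from one case in type $A$, the obstruction is that $\mathrm{Ad}\circ c$ fails to be orthogonal.

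Let $N\ge2$. Let $Q\subset SL_2$ be the binary dihedral group of order $4N$, which contains the diagonal subgroup $\mu_{2N}$ with index $2$. For $0<j<N$, the representation $D_j$ of $Q$ induced from $z\mapsto z^j$ is irreducible, and it is symplectic when $j$ is odd. Denote by $W_k$ the irreducible representation of $SO_3$ of dimension $2k+1$.

**Lemma 3.1.** *Let $h$ send an element of $Q$ with eigenvalues $z,z^{-1}$ to the class of $SO_3$ with eigenvalues $z,1,z^{-1}$. Then $h$ is a weak homomorphism. If $0<k<N$ and $W$ is the sum of one copy of $W_k$ and of some $W_j$ with $j<k$, then $D_k$ occurs exactly once in $W\circ h$.*

**Proof.** Property (W1) is clear. The character of $W_k$ takes the value $\sum_{|j|\le k}z^j$. For $k\ge1$ this is the character of $\operatorname{Sym}^k\mathbb C^2\oplus\operatorname{Sym}^{k-1}\mathbb C^2$, which gives (W2). The last assertion follows from Frobenius reciprocity, since $z^k$ occurs once in the restriction of $W\circ h$ to $\mu_{2N}$. $\square$

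If $c$ is realizable, then $\mathrm{Ad}\circ c$ preserves the Killing form, so every irreducible symplectic representation occurs in it with even multiplicity. Taking $N$ large in Lemma 3.1, we obtain the following criterion.

**Corollary 3.2.** *Let $H$ be semisimple and $f:SO_3\to H$ a morphism. Let $k$ be the largest integer such that $W_k$ occurs in $\operatorname{Lie}H$. If $k$ is odd and $W_k$ occurs once, then $f\circ h$ is not realizable.*

**Proof of Theorem 0.4.** Let $c:\Gamma\dashrightarrow H$ be a weak homomorphism, with $H=SL_n$ or $Sp_4$. Let $V=\mathrm{St}\circ c$, where $\mathrm{St}$ is the standard representation. Semisimple classes of $H$ are determined by their eigenvalues, and $\det V=1$. This settles $SL_n$.

For $Sp_4$ we must show that $V$ is symplectic. Since $\Lambda^2\mathrm{St}$ contains the trivial representation, (W2) gives a non-zero invariant alternating form on $V$. If it is non-degenerate we are done. Otherwise $V=U\oplus U'$, where $U'$ is its radical, $\dim U=2$ and $\det U=1$. Then $\det U'=1$ as well, so $V$ is symplectic.

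We now go through the remaining groups.

a) *$H=SL_n/\mu_m$ with $m$ even, or $H=SO_5$.* The principal morphism $SL_2\to H$ factors through $SO_3$. The Lie algebra is $W_1\oplus\dots\oplus W_{n-1}$ with $n$ even in the first case, and $W_1\oplus W_3$ in the second. Corollary 3.2 applies.

b) *$H$ of type $B_r$ with $r\ge3$, of type $D_r$ with $r\ge4$, or exceptional.* There is a morphism $G_2\to H$ under which $\operatorname{Lie}H$ is the sum of one copy of $\mathfrak g_2$ and of representations of dimensions $7$ and $1$. In the orthogonal case it comes from $G_2\subset \mathrm{Spin}_7$. In the exceptional case it comes from
$$\mathfrak g_2\subset\mathfrak f_4\subset\mathfrak e_6\subset\mathfrak e_7\subset\mathfrak e_8,$$
since $\mathfrak e_8$ restricts to $G_2$ as $\mathfrak g_2\oplus\mathbf 7^{\oplus26}\oplus\mathbf 1^{\oplus52}$. Under the principal $SO_3$ of $G_2$ we have $\mathfrak g_2=W_1\oplus W_5$ and $\mathbf 7=W_3$. Corollary 3.2 applies with $k=5$.

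c) *$H$ of type $C_r$ with $r\ge3$.* Let $U$ be the standard representation of $SL_2$. The representation $U\otimes W_1$ gives $SL_2\times SO_3\to Sp_6\subset Sp_{2r}\to H$. Compose this with the product of the inclusion $Q\subset SL_2$ and of $h$, to get $c:Q\times Q\dashrightarrow H$. Up to trivial summands,
$$\operatorname{Lie}H=(\operatorname{Sym}^2U\otimes\operatorname{Sym}^2W_1)\oplus W_1\oplus(U\otimes W_1)^{\oplus(2r-6)} .$$
Neither $U$ nor $\operatorname{Sym}^2U$ has $Q$-invariants. So the symplectic representation $\mathbf 1\boxtimes D_1$ occurs exactly once in $\mathrm{Ad}\circ c$, and $c$ is not realizable.

d) *$H=SL_n/\mu_m$ with $m>1$ odd.* Outside the excluded case, $m$ has a prime factor $p$ such that the largest power $q$ of $p$ dividing $n$ is at least $5$. Compose the weak homomorphism of Proposition 2.2 with the block diagonal morphism $SL_q/\mu_p\to H$.

A realization would give a homomorphism $\Gamma_q\to PGL_n$ which is traceless on $A_q$. Its pairing is trivial by Proposition 2.2 b). Then $q^2\mid n$ by Lemma 1.1 a), contrary to the choice of $q$.

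The finite groups used in a) to d) are all solvable. $\square$

## 4. Satake families, and the case of function fields

Let $c:\Gamma\dashrightarrow\widehat G$ be a weak homomorphism with $\Gamma$ solvable. By Shafarevich's theorem, which holds over all global fields [NSW, 9.6.1], there is a Galois extension $K/F$ with group $\Gamma$. We define a Satake family, still denoted $c$, by
$$c_v=c(\mathrm{Frob}_v)$$
at the finite places unramified in $K$. Then $r(c)$ is the family of Frobenius classes of the Artin representation $r\circ c$.

**Lemma 4.1.** *If $F$ is a function field, or if $\Gamma$ is metabelian, then $r(c)$ is automorphic for every $r$.*

**Proof.** By forming isobaric sums, we reduce to the automorphy of the irreducible representations of $\Gamma$. Over function fields, every irreducible Artin representation corresponds to a cuspidal representation, by L. Lafforgue [LL].

If $\Gamma$ is metabelian, every irreducible representation is induced from a character of a subgroup containing $[\Gamma,\Gamma]$. Over number fields it is then automorphic, by successive automorphic inductions along cyclic extensions of prime degree [AC, III.6.2]. $\square$

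For the rest of this section $F$ is a function field. We fix an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$, with $\ell$ prime to the characteristic. We use the following result.

**Theorem 4.2** (V. Lafforgue [VL, Théorème 0.1]). *Let $M$ be a split reductive group over $F$, and $\pi$ a cuspidal representation of $M(\mathbb A)$ whose central character has finite order. There is a continuous semisimple homomorphism $\operatorname{Gal}(\overline F/F)\to\widehat M(\overline{\mathbb Q}_\ell)$, unramified almost everywhere, such that for almost all $v$ the semisimple part of the image of $\mathrm{Frob}_v$ lies in the Satake class of $\pi_v$.*

**Proposition 4.3.** *If the family $c$ is automorphic, then the weak homomorphism $c$ is realizable.*

**Proof.** An automorphic representation of $G(\mathbb A)$ is a constituent of a representation parabolically induced from a cuspidal representation $\pi$ of a Levi subgroup $M$ [Lan]. With normalized induction, its Satake classes are the images of those of $\pi$.

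Write $\pi=\pi_0\otimes\chi$, where $\pi_0$ has central character of finite order and $\chi$ is a character of $M(\mathbb A)/M(\mathbb A)^1$. Twisting by $\chi$ multiplies the Satake class at $v$ by $z^{\deg v}$, for some $z$ in the centre of $\widehat M$. Let $\sigma_0$ be attached to $\pi_0$ by Theorem 4.2, and put $\sigma=\sigma_0\,z^{\deg}$ on the Weil group of $F$. For almost all $v$, the semisimple part of $\sigma(\mathrm{Frob}_v)$ lies in $c_v$.

Let $r$ be a faithful representation of $\widehat G$. The eigenvalues of $r(c_v)$ are roots of unity, and those of $r(\sigma_0(\mathrm{Frob}_v))$ are $\ell$-adic units. So the eigenvalues of $r(z)$ are units, and $\sigma$ extends continuously to the Galois group.

The representation $r\circ\sigma$ is semisimple and has the same Frobenius traces as $r\circ c$. By Chebotarev's theorem the two are isomorphic. As $r$ is faithful, $\sigma$ factors through $\Gamma$. Every element of $\Gamma$ is a Frobenius at infinitely many places, so $\sigma$ realizes $c$. $\square$

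**Proof of Theorem 0.2.** Combine Theorem 0.4, Lemma 4.1 and Proposition 4.3. $\square$

**Proof of Theorem 0.1 for function fields.** Take $c$ as in Proposition 2.5. Property (1) is Lemma 4.1. Property (2) holds because the Artin representation $\mathrm{Ad}\circ c$ has no invariants. Property (3) follows from Proposition 4.3. $\square$

## 5. The case of number fields

No analogue of Theorem 4.2 is available here. We replace it by the following known results.

(A) If a Satake family for $SL_n$ is automorphic, then almost everywhere it is the image of the Satake family of an isobaric representation of $GL_n$. This follows from [Lan] and from the extension of cuspidal representations of Levi subgroups of $SL_n$ to the corresponding Levi subgroups of $GL_n$ [HS, Chapter 4].

(B) Let $\Pi$ and $\Pi'$ be isobaric sums of unitary cuspidal representations. The order of the pole of $L^S(s,\Pi\times\Pi'^\vee)$ at $s=1$ is the number of pairs of isomorphic constituents, one taken from each. An isobaric representation and its constituents are determined by almost all Satake classes [JS, Sh].

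(C) Base change of isobaric representations exists for cyclic extensions. Let $L_1/L$ be cyclic of prime degree $p$, cut out by a character $\omega$, and let $\Pi$ be cuspidal on $GL_n$ over $L$. If $\Pi\not\simeq\Pi\otimes\omega$, the base change $\Pi_{L_1}$ is cuspidal. Otherwise $p\mid n$, and $\Pi$ is automorphically induced from a cuspidal representation $\Pi_1$ of $GL_{n/p}$ over $L_1$. In that case the $p$ Galois conjugates of $\Pi_1$ are distinct, and $\Pi_{L_1}$ is their isobaric sum [AC, III.4.2 and III.6].

The next lemma is a routine consequence of (C).

**Lemma 5.1.** *Let $K/E$ be a Galois extension of number fields. Let $A=\operatorname{Gal}(K/L)$ be an abelian normal subgroup of $\operatorname{Gal}(K/E)$, of order $n^2$. Suppose that a cuspidal representation $\Pi$ of $GL_n$ over $L$ is invariant under $\operatorname{Gal}(L/E)$ and under twisting by all characters of $A$. Then $A$ has a non-degenerate alternating pairing invariant under $\operatorname{Gal}(K/E)$.*

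**Proof.** We first prove the following statement by induction on $n$, over all number fields $L$. If a cuspidal representation $\Pi$ of $GL_n$ is invariant under a finite group $X$ of at least $n^2$ characters, then it has almost everywhere the Frobenius classes of an irreducible representation $\sigma$ of the Weil group $W_L$.

For $n=1$ this is class field theory. For $n>1$, choose $\omega\in X$ of prime order $p$, and take $L_1$ and $\Pi_1$ as in (C). The group $X/\langle\omega\rangle$ embeds in the characters over $L_1$, and it permutes the $p$ conjugates of $\Pi_1$. The stabilizer of $\Pi_1$ therefore has at least $(n/p)^2$ elements. By induction $\Pi_1$ corresponds to an irreducible $\sigma_1$. The conjugates of $\sigma_1$ are distinct by (B), so $\sigma=\operatorname{Ind}\sigma_1$ is irreducible, and it corresponds to $\Pi$.

Now take for $X$ the group of characters of $A$. An irreducible representation of $W_L$ is determined by almost all its Frobenius classes. So $\sigma\otimes\omega\simeq\sigma$ for all $\omega\in X$. Comparing dimensions,
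$$\sigma\otimes\sigma^\vee=\bigoplus_{\omega\in X}\omega .$$
Thus the projectivization of $\sigma$ is a traceless homomorphism $A\to PGL_n$. Its pairing is non-degenerate by Lemma 1.1 b). It is invariant because, for the same reason as above, $\sigma$ is isomorphic to its conjugates under $W_E$. $\square$

Take $c:\Gamma\dashrightarrow PGL_n$ as in Proposition 2.5, and $K/F$ as in Section 4.

**Proposition 5.2.** *The family $c$ is not automorphic for $SL_n$.*

**Proof.** Suppose it is, and lift it to an isobaric representation $\Pi$ of $GL_n$ by (A). At almost every place, all Satake eigenvalues of $\Pi$ have the same absolute value. After a twist we may therefore assume that all constituents of $\Pi$ are unitary. The Satake classes of $\Pi\times\Pi^\vee$ are the Frobenius classes of $\mathbf 1\oplus\mathrm{Ad}\circ c$.

*Case $n\ne6$.* Let $L=K^A$, a cyclic extension of $F$. By Proposition 2.5 (2), for every character $\omega$ of $A$ the function $L^S(s,\Pi_L\times(\Pi_L\otimes\omega)^\vee)$ has a simple pole at $s=1$. By (B), $\Pi_L$ is cuspidal and invariant under all these twists. Being a base change, it is also invariant under $\operatorname{Gal}(L/F)$. Lemma 5.1 now contradicts Proposition 2.5 (3).

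*Case $n=6$.* Here $\mathbf 1\oplus\mathrm{Ad}\circ c$ is the regular representation of $S_3\times S_3$. By (B), $\Pi$ is cuspidal and invariant under twisting by $\epsilon\boxtimes1$. Let $E$ be the fixed field of $\mathbb Z/3\times S_3$, and $L$ the fixed field of $A=(\mathbb Z/3)^2$.

By (C), $\Pi_E=\Pi_1\boxplus\Pi_2$ with $\Pi_i$ cuspidal on $GL_3$. As $[L:E]=2$ does not divide $3$, both $\Pi_{i,L}$ are cuspidal.

The eigenvalues of $\kappa_3$ are permuted by multiplication by cube roots of unity. So $\Pi_L$ is invariant under the nine characters of $A$. A group of order $9$ acts trivially on a set with at most two elements, so $\Pi_{1,L}$ is invariant under them too.

By Lemma 5.1, $A$ has a non-degenerate alternating pairing invariant under $\mathbb Z/3\times S_3$. This group contains an element acting by $(a,b)\mapsto(a,-b)$, which inverts the pairing. We have reached a contradiction. $\square$

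**End of the proof of Theorem 0.1.** Property (1) is Lemma 4.1, and (3) is Proposition 5.2. Every irreducible constituent of $\mathrm{Ad}\circ c$ is non-trivial and monomial. So $L^S(s,c,\mathrm{Ad})$ is a product of partial $L$-functions of non-trivial Hecke characters of finite order, which gives (2). $\square$

**Remark 5.3.** Properties (1) and (3) can also be obtained for $SL_2$ over any number field. Take the weak homomorphism $h$ of Lemma 3.1, with $Q$ the quaternion group. Then $\mathbf 1\oplus\mathrm{Ad}\circ h=\mathbf 1\oplus\mathbf 1\oplus D_1$. If the family were automorphic, (B) would force a lift $\Pi$ to be a sum of two characters $\chi_1,\chi_2$. Then $D_1$ would have the Frobenius classes of $\chi_1\chi_2^{-1}\oplus\chi_2\chi_1^{-1}$, contradicting its irreducibility.
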